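\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly minimal triangulations of 3-manifolds\\ with nearly optimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Layered triangulations have small width, and minimal triangulations have few tetrahedra. We show that these two kinds of efficiency can be had at the same time. For every $\eps\in(0,1]$, every closed orientable irreducible 3-manifold has a one-vertex triangulation whose size is within a factor $1+\eps$ of the minimum, and whose treewidth is within a factor $O(\eps^{-10})$ of the minimum. The same holds for cutwidth. In particular, a manifold of Heegaard genus $g$ has a triangulation of nearly minimal size with cutwidth $O(\eps^{-10}g)$. All constants are independent of the manifold and of its genus.
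\end{abstract}

\section{Introduction}\label{sec:intro}

The layered triangulations of Jaco and Rubinstein~\cite{JR06} turn Heegaard splittings into triangulations with thin dual graphs. Husz\'ar and Spreer~\cite[Theorem~1]{HS} used them to show that a closed orientable 3-manifold with a splitting of genus $g\geq1$ has a triangulation of cutwidth at most $4g-2$. He, Morgan and Thompson~\cite{HMT} gave an explicit algorithm that achieves this bound starting from a Heegaard diagram.

The size of these triangulations is governed by the way the splitting is presented, and optimising it for $g>1$ is posed as a challenge in~\cite{HMT}. One can simplify the triangulation afterwards, but the experiments in~\cite{HMT} show that this may increase the width. Indeed, a minimal triangulation need not have minimum treewidth~\cite[Corollary~21]{HS}. This raises a basic question: how many tetrahedra must we give up in order to keep the width small?

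Our answer is that an arbitrarily small fraction suffices. To prove this, we start from a minimal triangulation and make it thin, using the splitting only as a guide. Roughly, the construction is as follows.

\begin{algorithm}\label{alg:intro}
Input: a minimal triangulation of $M$, and a tree-like decomposition of $M$ into pieces of small Heegaard genus.
\begin{enumerate}
\item Make the decomposing surfaces normal, and refine the decomposition until each piece is nearly collapsible.
\item Cut the dual spine along a sparse subfamily of these surfaces, and reglue it with only a few triple lines at each cut.
\item Peel the large pieces one vertex at a time, simplifying the exposed surface whenever it grows too large.
\item Return the dual triangulation.
\end{enumerate}
\end{algorithm}

To our knowledge, the closest results in the literature are due to Lackenby and Purcell. They showed that for closed fibred hyperbolic 3-manifolds, layering gives the minimal size up to a factor depending on the genus of the fibre~\cite{LP1}. They proved similar estimates for elliptic and sol manifolds~\cite{LP2}. Our result applies to all closed orientable irreducible 3-manifolds, and its factor in size is $1+\eps$. Other related constructions bound the width in terms of hyperbolic volume~\cite{MP,Huszar}, or retriangulate while preserving treewidth up to a constant factor~\cite{HM}.

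We use several known ideas. Cutting spines along normal surfaces goes back to Matveev~\cite{Matveev}, and our regluing is modelled on tree--cotree decompositions of graphs in surfaces~\cite{Eppstein}. Step~1 adapts the sweepout argument of Rubinstein, Thompson and Stocking~\cite{Thompson,Stocking}, in the style of Bachman, Derby-Talbot and Sedgwick~\cite{BDS}. Following a normalisation one move at a time is central to~\cite{LP1}.

\subsection{Size and width of triangulations}

Let $\Delta(M)$ be the least number of tetrahedra in a triangulation of $M$. The \emph{cutwidth} and \emph{treewidth} of a triangulation are those of its dual graph, and $\cw(M)$ and $\tw(M)$ denote their minima over all triangulations of $M$. Size and width both matter for computation, since many hard problems can be solved in time polynomial in the size once the width is bounded~\cite{BD,BMS}.

\begin{theorem}\label{thm:main}
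There is a constant $C$ with the following property. For every closed orientable irreducible $3$-manifold $M$ and every $\eps\in(0,1]$, there are one-vertex triangulations $\T_1$ and $\T_2$ of $M$, each with at most $(1+\eps)\Delta(M)$ tetrahedra, such that
\[
\tw(\T_1)\leq C\eps^{-10}\,(\tw(M)+1)
\qquad\text{and}\qquad
\cw(\T_2)\leq C\eps^{-10}\,(\cw(M)+1).
\]
\end{theorem}

Since $\cw(M)\leq 4g-2$, we obtain the following.

\begin{corollary}\label{cor:genus}
If such a manifold $M$ has a Heegaard splitting of genus $g\geq1$, then it has a one-vertex triangulation with at most $(1+\eps)\Delta(M)$ tetrahedra and cutwidth at most $4C\eps^{-10}g$.
\end{corollary}

\subsection{Outline of paper}

Section~\ref{sec:background} fixes terminology for spines. Sections~\ref{sec:cutting}, \ref{sec:peeling} and~\ref{sec:tree} treat Steps~2, 3 and~1 of Algorithm~\ref{alg:intro}, respectively. In Section~\ref{sec:complexity} we prove Theorem~\ref{thm:main} and discuss what remains open.

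\section{Background}\label{sec:background}

Triangulations are generalised triangulations. Homology has $\mathbb{Z}_2$ coefficients, and constants hidden in $O(\cdot)$ are universal. The manifolds $S^3$, $\mathbb{R}P^3$ and $L(3,1)$ have minimal one-vertex triangulations with at most two tetrahedra, so Theorem~\ref{thm:main} holds for them. From now on, $M$ is any other closed orientable irreducible 3-manifold.

\subsection{Spines}

Our polyhedra are compact and embedded in $M$, and the link of each point embeds in the complete graph $K_4$. A polyhedron is \emph{simple} if every link is a circle, a theta graph or $K_4$. The points whose link is a circle make up the \emph{faces}. The closure of the set of points whose link is a theta graph is the \emph{singular graph}. Its points of degree at least three are the \emph{vertices}, and the rest of it consists of \emph{triple lines}, each with three \emph{wings}.

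The \emph{shell} of a polyhedron is the boundary of its regular neighbourhood. A \emph{core} is a non-empty simple subpolyhedron. A core-free polyhedron has $H_2=0$.

We call $Q$ a \emph{spine} if every component of $M-Q$ is the interior of a ball with zero or more punctures. These components are the \emph{chambers}. The following operations take spines to spines:
\begin{itemize}
\item adding a disc that is properly embedded in a chamber;
\item \emph{puncturing} (removing an open disc from) a face that separates distinct chambers;
\item \emph{trimming}: collapsing faces from their free edges for as long as possible, and then deleting the leftover arcs and points. On the shell, this performs compressions and deletes spheres that bound balls.
\end{itemize}

The next lemma is essentially \cite[Theorem~2.2.4]{Matveev}. We include a proof to keep track of the singular graph. Recall that cutwidth and treewidth do not increase when we pass to a graph homeomorphic to a subspace.

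\begin{lemma}\label{lem:special}
If $Q$ is a spine, then $M$ has a one-vertex triangulation whose dual graph is homeomorphic to a subspace of the singular graph of $Q$.
\end{lemma}

\begin{proof}
Consider the simple spines whose singular graph lies in that of $Q$; trimming $Q$ gives one. Choose such a spine $P$ with inclusion-minimal singular graph, and subject to this minimise $\sum_f(1+b_1(f))$ over the faces $f$.

There is only one chamber, as otherwise we could puncture and trim. By irreducibility, all but one component of $P$ has a ball as its regular neighbourhood and could be deleted. So $P$ is connected and the chamber is a ball. Any two-sided simple closed curve in a face therefore lies on a sphere that meets $P$ nowhere else. This sphere bounds a ball $B$, and replacing $P\cap B$ by a disc gives another spine. By minimality, the curve bounds a disc in its face.

If $P$ had no vertices, it would now be $S^2$, $\mathbb{R}P^2$, or a single triple circle with discs attached. These give only the three excluded manifolds. So $P$ is a special spine, and it is dual to a one-vertex triangulation.
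\end{proof}

\subsection{Normal surfaces}

A minimal triangulation of $M$ has one vertex, and its only normal spheres are vertex links~\cite{JR03}.

Let $Y$ be a submanifold with normal boundary that contains no vertex of the triangulation. Within each tetrahedron, each component of $Y$ is bounded by two, three or four normal discs. It is divided into collars of these discs by a disc, a $(\text{tripod})\times I$ or a cone on $K_4$, respectively. These fit together to form the \emph{dual polyhedron} $X(Y)$, of which $Y$ is a regular neighbourhood. The shell of any core of $X(Y)$ is a normal surface.

\section{Cutting and regluing spines}\label{sec:cutting}

A surface of small genus may cross the singular graph of a spine very many times. Here we remove all of these crossings, at a cost that is linear in the genus.

\subsection{Tight surfaces}

Let $Q$ be a spine. Let $F$ be a compact co-oriented surface with a product neighbourhood $F\times[-1,1]$ that meets $Q$ in $\Gamma\times[-1,1]$, where $\Gamma$ is a trivalent graph containing $\partial F$. We speak of the \emph{nodes} and \emph{arcs} of $\Gamma$. Circle components are allowed in the interior of $F$, and count as arcs. The components of $F-\Gamma$ are the \emph{regions}.

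Choose a \emph{root} point in each chamber, away from $F$. Each region separates its chamber, and we call it \emph{positive} or \emph{negative} according to the side on which the root lies. The regions cut the chambers into \emph{cells}. A cell without a root has a unique \emph{parent}: the adjacent region that separates it from the root. An interior arc is \emph{pure} if its two regions have the same sign.

\begin{definition}[Tight surface]
We say that $F$ is \emph{tight} if the following hold.
\begin{enumerate}[(i)]
\item Both signs occur at every interior node.
\item Every pure arc disjoint from $\partial F$ is a \emph{corner arc}. This means that, on the side facing away from the roots of its two regions, it cuts off a triangle in a face of $Q$ whose apex is a vertex of $Q$.
\item $F$ meets each such triangle only in corner arcs that cut off the same corner.
\end{enumerate}
The \emph{depth} of a corner arc is the number of arcs in its triangle, including itself.
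\end{definition}

\begin{lemma}\label{lem:normaltight}
Let $F$ be a closed co-oriented normal surface. The dual spine can be placed so that $F$ is tight, with the vertices of the triangulation as roots.
\end{lemma}

\begin{proof}
Choose a centre on each edge, away from $F$. In each triangle, choose a centre that no normal arc cuts off. In each tetrahedron, choose a centre that no normal triangle cuts off; it may lie on either side of the quadrilaterals, or between two of them. Build the dual spine on these centres so that its six walls in a tetrahedron each meet each normal disc in at most one arc. The walls divide a tetrahedron $abcd$ into four corners, and each normal disc meets each corner in at most one disc.

For a point in the corner at $a$, count the normal discs separating it from $a$. This count is consistent across the triangles of the triangulation, and it only decreases along a suitable path to $a$. Hence, in the corner at $a$, the root side of a normal disc is the side containing $a$.

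Normal triangles contain no nodes and meet no pure arcs. Consider a quadrilateral separating $ab$ from $cd$, with the centre on the $cd$ side. It meets the spine in an H-shaped graph, and only the middle arc is pure. This arc lies in the wall dual to $ab$, and it cuts off the centre. The other arcs in its triangle come from parallel quadrilaterals, so $F$ is tight.
\end{proof}

\subsection{Sliding}

At each end of a corner arc $\alpha$ there is a third region, whose sign is opposite to that of the two regions along $\alpha$. Define a graph $H$ whose nodes are the regions, with an edge joining these two third regions for each corner arc $\alpha$.

If $\alpha$ has depth one, we can \emph{slide} $F$ across the apex of its triangle. This replaces $\alpha$ by an arc $\alpha^*$ in the opposite corner at that vertex. The edge $\alpha^*$ of $H$ joins the two regions that lay along $\alpha$. No corner triangle occupies any of the other four corners at this vertex, since otherwise some node would meet two pure arcs. So $F$ remains tight. In Lemma~\ref{lem:normaltight}, a slide simply moves a centre past a quadrilateral.

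\begin{proposition}\label{prop:slide}
After a sequence of slides, the following holds for each component $F'$ of $F$ and each sign. The subgraph of $H$ spanned by the regions of $F'$ with that sign has cycle rank at most $b_1(F')$.
\end{proposition}

\begin{proof}
Slide so as to minimise the cycle rank of $H$. Choose a base point in each region, joined by paths to its corners. This maps cycles of $H$ linearly to cycles in $F$, and cycles of opposite signs have disjoint images. It suffices to show that no non-zero cycle $z$ of a single sign is null-homologous in $F$. Suppose that there is such a cycle $z$.

For a corner arc $\alpha$ of depth at least two, let $\pi(\alpha)$ be the next arc towards the apex. The third regions of both arcs have their roots on the side of the apex. So if $R$ is an end of $\alpha$ in $H$, then the corresponding end of $\pi(\alpha)$ is the parent of the cell on the root side of $R$. This depends only on $R$. Since $\pi$ is injective on arcs, it sends any cycle whose arcs all have depth at least two to another cycle.

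Let $s$ be the least depth of an arc of $z$. Take such an arc $\alpha_s$, and let $\alpha_1,\dots,\alpha_s$ be the arcs in its triangle, in order of depth. The cycle $\pi^{s-j}(z)$ contains $\alpha_j$. All its arcs have depth at least $j$, so it contains none of $\alpha_1,\dots,\alpha_{j-1}$. Now slide $\alpha_1,\dots,\alpha_s$ in turn. Each slide deletes an edge that lies on a cycle and adds one edge, so the cycle rank never increases.

The last new edge $\alpha_s^*$ lies on no cycle, because such a cycle would give a closed curve in $F$ crossing $z$ exactly once. So the last slide decreases the cycle rank, a contradiction.
\end{proof}

\subsection{Splicing}

Let $F_+$ and $F_-$ be the closures of the unions of the positive and negative regions. Suppose that $\theta_+$ and $\theta_-$ are graphs in $F$ containing $\partial F$, where $\theta_+$ misses the negative regions and $\theta_-$ misses the positive regions. To \emph{splice} along $F$ means to replace $\Gamma\times(-1,1)$ by
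\[
(F_-\times\{-1\})\ \cup\ (\theta_-\times[-1,0])\ \cup\ (F\times\{0\})\ \cup\ (\theta_+\times[0,1])\ \cup\ (F_+\times\{1\}).
\]
We call $F\times\{0\}$ the \emph{seam}, the sets $\theta_\pm\times I$ the \emph{fences}, and the sets $F_\pm\times\{\pm1\}$ the \emph{caps}. A \emph{tile} is a component of $F-\theta_+$ or of $F-\theta_-$. Each tile $\tau$ of $\theta_+$ gives a product $\tau\times(0,1)$, which is joined to the cells lying beyond the negative regions in $\tau$. The other side is symmetric.

Let $\hat F$ be obtained from $F$ by compressing inside the chambers, and discarding closed regions, until every region is a disc. These discs inherit signs from $F$. Let $p$ be the number of nodes on $\partial F$.

\begin{lemma}\label{lem:theta}
Suppose that $F$ satisfies the conclusion of Proposition~\ref{prop:slide}, and fix a spanning forest of $H$. There are graphs $\theta_\pm$ in $\hat F$, lying close to $\Gamma$, such that:
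\begin{enumerate}[(i)]
\item every tile is a disc or a sphere;
\item the negative regions in any one tile of $\theta_+$ are connected by arcs of the forest, and similarly for $\theta_-$;
\item $\theta_\pm$ have $O(b_1(F)+p)$ arcs, and splicing creates $O(b_1(F)+p)$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pure arc \emph{spare} if it is not in the forest. This includes the pure arcs meeting $\partial F$, so there are $O(b_1(F)+p)$ spare arcs. Let $\theta_+$ consist of $\partial F$, all arcs between two negative regions, and a star in each positive region of $\hat F$. The legs of this star run to each corner at which an arc between negative regions ends, to the midpoint of each spare side, and to a point of each side on $\partial F$. Define $\theta_-$ symmetrically.

Retracting away from the centres of the stars, we see that $\hat F-\theta_+$ is homotopy equivalent to the graph whose nodes are the negative regions of $\hat F$ and whose edges are the forest arcs joining them. This graph is a forest, which gives (i) and (ii).

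Apart from $O(b_1(F)+p)$ edges, $\theta_+$ is the positive part of $H$ with some nodes split apart. So its cycle rank is $O(b_1(F)+p)$. Delete all hanging trees and tree components, and perturb the stars to be trivalent; do the same for $\theta_-$. This preserves (i) and (ii), and leaves $O(b_1(F)+p)$ arcs. Splicing creates vertices only over the nodes of $\theta_\pm$, the nodes on $\partial F$, and the midpoints of spare arcs. At an interior node of $\Gamma$, the triple line just turns onto a cap or stops.
\end{proof}

\begin{lemma}\label{lem:valid}
Splicing with these graphs gives a spine in each of the following cases.
\begin{enumerate}[(a)]
\item $F$ is closed, the chambers are balls, and we splice along $\hat F$.
\item $F$ is an annulus, no region contains a curve essential in $F$, and each cell without a root is a collar on its parent. Here we splice along $F$, using only the components of $\theta_\pm$ that contain $\partial F$.
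\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the new chambers consist of balls and thickened tiles glued along discs. All the discs along which a given ball is glued come from one region of $F$, namely the parent of the corresponding cell. By Lemma~\ref{lem:theta}(ii), a cycle in the pattern of gluings would give a cycle in the forest. So the chambers are punctured balls.

In (b), one component of $\Gamma$ contains $\partial F$ and cuts $F$ into discs, so the tiles are discs. Each new chamber is a root cell, or a thickened tile with collars attached.
\end{proof}

\begin{remark}\label{rem:cut}
Splice along $F$ itself. Then delete the seam, the fences other than $\partial F\times I$, and the remains of the corner triangles. Call the result the \emph{cut polyhedron}. It is unchanged by a slide: before and after, one sees a single triple line on each side of $F$. In the setting of Lemma~\ref{lem:normaltight}, consider a component of a tetrahedron cut along $F$. The caps facing into it, together with the remaining walls, divide it into collars of its normal discs. So the cut polyhedron in a piece $Y$ that contains no root is $X(Y)$.
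\end{remark}

\section{The peeling algorithm}\label{sec:peeling}

Throughout this section, $\delta>0$ is smaller than a suitable universal constant.

\subsection{Fronts}

A \emph{front} in a spine $Q$ is a core-free subpolyhedron $X$ that meets the closure of $Q-X$ in a trivalent graph $\Gamma$, is a product $\Gamma\times[0,1)$ near $\Gamma$, and is simple elsewhere. Again, $\Gamma$ may have circle components. We call the closure of $Q-X$ the \emph{back}. Let $v$ be the number of vertices of $X$, and let the \emph{area} $a$ be the number of nodes of $\Gamma$. Our aim is to move all of $X$ to the back while keeping the area small.

Join a new point by one arc to each component of $\Gamma$, and let $\kappa$ be the first Betti number of $X$ together with these arcs. Every component of $X$ meets $\Gamma$, and $H_2(X)=0$, so
\[
\kappa=|\Gamma|-\chi(X),
\]
where $|\Gamma|$ is the number of components of $\Gamma$. We sometimes allow $X$ to have free edges. We then trim $X$ without touching the back, and drop from $\Gamma$ the arcs whose faces disappear.

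\begin{lemma}\label{lem:trim}
Trimming does not increase $\kappa$. Neither does turning arcs of $\Gamma$ into free edges, provided that no component of $\Gamma$ is disconnected.
\end{lemma}

\begin{proof}
The second claim is immediate. For the first, let $X'$ be the trimmed front, with boundary $\Gamma'$. Let $K$ be the connected graph formed by $\Gamma$ and the new arcs. We obtain $X'\cup K$ from $X\cup K$ by collapsing and then deleting arcs and points. Since $\Gamma'\subseteq K$, we have $\chi(K)-\chi(\Gamma')\leq1-|\Gamma'|$. Hence
\[
\kappa\geq b_1(X'\cup K)=1-\chi(X')-\chi(K)+\chi(\Gamma')\geq|\Gamma'|-\chi(X').\qedhere
\]
\end{proof}

The shell of $X$ consists of a ribbon around $\Gamma$ and some complementary surfaces, which we call \emph{shores}. Shores are planar, since they lie in the boundaries of chambers. No shore is closed, since the faces covered by a closed shore would form a core.

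Let $G$ be the closed surface obtained by gluing a disc, called a \emph{patch}, to each boundary circle of the ribbon. We view $\Gamma$ as cutting $G$ into patches. A patch is \emph{ordinary} if the corresponding shore is a disc, and \emph{marked} otherwise. We realise an ordinary patch in its chamber, parallel to its shore, so that it cuts off a ball. Let $h$ be the total genus of $G$, and let $m$ be the number of marked patches. Since the shell has Euler characteristic $2\chi(X)$,
\begin{equation}\label{eq:kappa}
\kappa=h+\#\{\text{patches}\}-\#\{\text{shores}\}\geq h+m/2.
\end{equation}

\subsection{Finding a disc or an annulus}

Any union $S$ of closed patches is a subsurface of $G$. Write $\|S\|$ for its number of patches, and $t_j=t_j(S)$ for the number of nodes with exactly $j$ of their three corners in $S$. Then $\partial S$ has $t_1+t_2$ nodes, and
\begin{equation}\label{eq:euler}
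\chi(S)=\|S\|-(t_2+t_3)/2.
\end{equation}
The following dichotomy is in the spirit of work of Postle and Thomas~\cite{PT}.

\begin{lemma}\label{lem:dichotomy}
There is a constant $C_0$ such that, if $a>C_0\delta^{-9}\kappa$, then some union $S$ of ordinary patches contains a node and is either:
\begin{enumerate}[(i)]
\item a sphere, or a disc with $t_1\leq2+\delta(t_2+t_3)$; or
\item an annulus with $t_1+t_2\leq\delta t_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ignore the components of $G$ without nodes, so that there are $O(a)$ patches. Suppose that no such $S$ exists. Then every sphere component of $G$ has a marked patch.

Let $Z$ be a union of patches that includes the marked ones, and whose complementary components $S_i$ are all discs. Applying~\eqref{eq:euler} to $Z$ gives
\[
t_3(Z)+\sum_i\bigl(t_1(S_i)-2\bigr)=2\|Z\|-2\chi(G)\leq2\|Z\|+4h.
\]
As (i) fails, each $S_i$ has $t_1+t_2+t_3\leq(4/\delta)(t_1-2)$. Therefore
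\begin{equation}\label{eq:Zbig}
\|Z\|+2h\geq\delta a/8.
\end{equation}
We now construct a set $Z$ that violates this.

Consider the adjacency graph of the patches. Deleting $O(\sqrt{ha})$ of its nodes makes it planar~\cite{DV}. Deleting $O(a/\sqrt r)$ more leaves components with at most $r$ nodes~\cite{LT}. Let $Z_0$ consist of the deleted patches and the marked patches.

Whenever a curve of $\partial Z_0$ bounds a disc with no marked patch, remove the contents of this disc from $Z_0$. The maximal such discs are disjoint. Each complementary component is now a disc, or an old component with some holes filled. If we adjoin the complementary discs to what is left of $Z_0$, then every disc component of the result has a marked patch. So the other complementary components have total Euler characteristic at least $-2h-m$, and at most $3h+m$ of them are not annuli. For each of these exceptions, add its at most $r$ original patches to our set. By~\eqref{eq:kappa}, we obtain a set $Z_1$ with
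\[
\|Z_1\|=O\bigl(\sqrt{\kappa a}+a/\sqrt r+r\kappa\bigr),
\]
whose complement consists of discs and at most $\|Z_1\|+h$ annuli.

Let $A$ be one of these annuli, and let $\ell$ be the least number of patches in a path across $A$. Sort the patches of $A$ into layers by their distance from one boundary circle. Between consecutive layers we find $\ell-1$ disjoint cycles of $\Gamma$ that are essential in $A$. Their total length is at most $t_3(A)\leq2\|A\|$. If $\ell\geq12$, choose a shortest cycle from the first quarter and from the last quarter. These cobound an annulus with $t_1+t_2=O(\|A\|/\ell)$ and $t_3\geq\ell/3$. Since (ii) fails, $\ell=O(\sqrt{\|A\|/\delta})$.

Add a shortest path across each annulus to $Z_1$. The resulting set $Z$ has only discs in its complement, and by the Cauchy--Schwarz inequality
\[
\|Z\|\leq\|Z_1\|+O\Bigl(\sqrt{a(\|Z_1\|+h)/\delta}\Bigr).
\]
Take $r$ to be a large multiple of $\delta^{-6}$, and then take $C_0$ large. This makes $\|Z_1\|+h$ an arbitrarily small multiple of $\delta^3a$, contradicting~\eqref{eq:Zbig}.
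\end{proof}

An \emph{ear} is either a triple line with both ends on $\Gamma$, or a pair of triple lines from $\Gamma$ to a common vertex. The next two subroutines apply to fronts without ears, so that distinct nodes of $\Gamma$ lead to distinct vertices of $X$. Both work just inside the front, and neither changes the existing back.

\subsection{Disc-Capper}

\begin{algorithm}[Disc-Capper]\label{alg:disc}
Given a front without ears, and $S$ as in Lemma~\ref{lem:dichotomy}(i):
\begin{enumerate}
\item Add $S$ to the spine, as part of the back.
\item Directly in front of $S$, delete a thin strip of $X$ along all interior arcs of $S$. These arcs become free edges of $X$.
\item If $t_1\geq1$, the nodes counted by $t_1$ divide $\partial S$ into paths. Delete a strip in the same way along one of these paths.
\item Trim $X$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:disc}
The Disc-Capper returns a spine with a front, and it increases neither $a$ nor $\kappa$. It decreases $v$ by some $d\geq1$, and it increases the total number of vertices by at most $\delta d$. It adds at most $a$ vertices to the back.
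\end{proposition}

\begin{proof}
Step~2 fuses the balls cut off by the patches into one chamber $S\times(0,1)$. Step~3 joins this chamber to a different one along a disc. So we have a spine, and Lemma~\ref{lem:trim} controls $\kappa$.

At most $t_1+t_2+t_3$ vertices appear on $S$. The triple line at each node counted by $t_2+t_3$ loses a wing, which destroys the vertex at its other end. If $t_1\geq2$, then no vertex appears at either end of the path in Step~3. If $t_1=1$, then no vertex appears at that node, and the vertex at the other end of its triple line is also destroyed. So the net increase is at most $\max\{t_1-2,0\}\leq\delta(t_2+t_3)$, while $d\geq\max\{t_2+t_3,1\}$.
\end{proof}

\subsection{Annulus-Resolver}

Now let $S$ be an annulus as in Lemma~\ref{lem:dichotomy}(ii), and put $p=t_1+t_2$. Capping $S$ typically leaves a solid torus in the complement, and a meridian disc for it may be too expensive. We use Section~\ref{sec:cutting} to avoid this cost.

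Tentatively perform Steps~1, 2 and~4 of the Disc-Capper. Let $X_0$ be the trimmed front, and let $V$ be the complementary component in front of $S$. Every face that was removed has $V$ on both sides, so $\Gamma$ loses only the interior arcs of $S$. The shores of the patches of $S$ fuse into an annulus, which trimming compresses to a surface $F_0$. Since $X_0$ is core-free, $F_0$ has no closed components. There are therefore two possibilities:
\begin{itemize}
\item $F_0$ is a pair of discs, $V$ is a ball, and $\chi(X_0)=\chi(X)+1$;
\item $F_0$ is an annulus, $V$ is a product from $S$ to $F_0$, and $\chi(X_0)=\chi(X)$.
\end{itemize}

The removed faces were attached to $X_0$ along a graph in $F_0$, which we call the \emph{trace}. Each side of a removed face is connected to $\Gamma$ through sides of faces removed earlier, so the trace cuts $F_0$ into discs. A \emph{crossing} is a point where the trace crosses a triple line of $X_0$, or crosses a strand of the trace on the other side of a face. Each crossing is a vertex of $X$.

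\begin{algorithm}[Annulus-Resolver]\label{alg:annulus}
Given a front without ears, and $S$, $X_0$, $V$ and $F_0$ as above:
\begin{enumerate}
\item If $F_0$ is a pair of discs, keep the tentative changes and stop.
\item Suppose that the trace contains a cycle $c$ that is essential in $F_0$ and avoids the crossings. Then $c$ lies in a face of $X_0$, and it bounds a disc $D$ on the far side of that face. Keep the tentative changes, cut the face along $c$, and attach a copy of $D$ to each new edge. Puncture one of the two copies so that the front is core-free, trim, and stop.
\item Otherwise, undo the tentative changes. Regard $F_0$ as an annulus with boundary $\partial S$. Push it through $X_0$ along the trace, except near the crossings and near $\partial S$. Slide the resulting annulus $F$ as in Proposition~\ref{prop:slide}, and splice along it. Move the seam and everything between it and $S$ to the back, and trim the front.
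\item If Step~3 moved more than $a/\delta$ of the old vertices to the back, add $S$ to the spine. Then refill the solid torus between $S$ and the seam, using Lemma~\ref{lem:torus}.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:torus}
Let $V$ be a solid torus whose boundary lies in a spine $Q$, with $N$ vertices in its interior. Suppose that the rest of $Q$ meets $\partial V$ in a graph with $O(a)$ arcs that contains a longitude. Then $Q\cap\operatorname{int}V$ can be replaced so that $V$ contains at most $N+O(a)$ vertices, which span a graph of cutwidth $O(a)$.
\end{lemma}

\begin{proof}
Choose a longitude $\lambda$ and a curve $\lambda'$ meeting it once, each crossing the graph $O(a)$ times. The meridian is $\lambda'+q\lambda$ for some $q\in\mathbb{Z}$. Start from a theta graph carrying $\lambda$ and $\lambda'$, perform $|q|+O(1)$ flips moving into $V$, and finish with a torus and a meridian disc. This filling is a layered solid torus in dual form. It has $|q|+O(a)$ vertices and cutwidth $O(a)$.

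To bound $q$, take $e\in\{0,1\}$ with $q-e$ even. Attach a disc to $Q\cap V$ along $\lambda'+e\lambda$. This gives a spine of $L(|q-e|,1)$ with $N+O(a)$ vertices. Jaco, Rubinstein and Tillmann~\cite{JRT} proved that $\Delta(L(2j,1))=2j-3$ for $j\geq2$. So $|q|\leq N+O(a)$, by Lemma~\ref{lem:special}.
\end{proof}

\begin{proposition}\label{prop:annulus}
The Annulus-Resolver returns a spine with a front, and it increases neither $a$ nor $\kappa$. It decreases $v$ by some $d\geq1$, and it increases the total number of vertices by $O(\delta d)$. The vertices that it adds to the back span a graph of cutwidth $O(a/\delta)$.
\end{proposition}

\begin{proof}
\emph{Steps 1 and 2.} As for the Disc-Capper, $d\geq t_3$ and the total increases by at most $t_1\leq\delta t_3$.

In Step~2, the copy of $c$ on the far side of its face misses the trace. So either it lies on a chamber other than $V$, or it bounds a disc in $F_0$; in the latter case we take $D$ parallel to that disc. The surgery attaches a 2-handle to $V$ along a longitude, making it a ball. The two copies of $D$ cannot both lie in cores of the front, since undoing the surgery on the union of these cores would give a core of $X_0$. So one puncture makes the front core-free. If $D$ lay outside $V$, this puncture joins distinct chambers. If $D$ lay in $V$, it cut off a ball with a closed shore. The copy facing that ball then lies in a core, so it is the one punctured, and again we join distinct chambers.

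In both steps, before any final trimming, $\chi(X)$ has increased by one and $|\Gamma|$ by at most one. So $\kappa$ does not increase.

\emph{Step 3.} Co-orient $F$ away from $V$, and place the roots away from $X_0$. The negative regions are the discs into which the trace cuts $F_0$. The positive regions are thin neighbourhoods of the components of the trace minus its crossings, and they lie on the far sides of their faces. Both signs occur at each interior node. The pure arcs disjoint from $\partial F$ cut off the crossings, and they have depth one. Thus $F$ is tight. Since Step~2 did not apply, Lemma~\ref{lem:valid}(b) shows that we obtain a spine, with $O(p)$ new vertices.

On the positive side, the caps restore the strips of $X_0$ through which $F$ was pushed. By Remark~\ref{rem:cut}, sliding does not affect this. So the new front is $X_0$ with the fence of $\theta_+$ attached along $F_0$, and $\theta_+$ replaces $\Gamma\cap S$. This front is core-free and has the same $\chi$ and $|\Gamma|$ as before. Its area is at most $a-t_3+O(p)\leq a$.

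Let $N$ be the number of old vertices moved to the back. The triple line at an interior node of $S$ has all three wings among the removed faces, so it ends at a vertex that is not a crossing and that lies behind $F$. Hence $N\geq t_3\geq p/\delta$, and $d\geq N-O(p)\geq N/2$.

\emph{Step 4.} If $N\leq a/\delta$, the cutwidth bound is trivial. Otherwise Lemma~\ref{lem:torus} gives it, at a further cost of $O(a)=O(\delta N)$ vertices.
\end{proof}

\subsection{Full algorithm}

Call a face of $X$ \emph{hidden} if it does not meet $\Gamma$. The hidden faces do not form a core. So if there are any, then some triple line has exactly one hidden wing.

\begin{algorithm}[Peeling]\label{alg:peel}
Given a front with $a+\kappa\leq k$, where $k\geq1$, put $W=C_0\delta^{-9}k$. Repeatedly perform the first of these steps that applies.
\begin{enumerate}
\item If there is an ear, move a regular neighbourhood of $\Gamma$ and the ear to the back.
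\item If $a>W$, run the Disc-Capper or the Annulus-Resolver, according to Lemma~\ref{lem:dichotomy}.
\item If some triple line has exactly one hidden wing, join a point of it to $\Gamma$ by an arc in each of the other two wings. Move a regular neighbourhood of $\Gamma$ and these arcs to the back.
\item Move all of $X$ to the back, and terminate.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:peel}
Algorithm~\ref{alg:peel} terminates with a spine. It replaces the $v$ vertices of $X$ by at most $(1+O(\delta))v$ vertices, which span a graph of cutwidth $O(\delta^{-10}k)$.
\end{theorem}

\begin{proof}
In Step~1, an ear with a vertex leaves $a$ unchanged, increases $\chi(X)$ by one, and increases $|\Gamma|$ by at most one. An ear without a vertex decreases $a$ by two, increases $\chi(X)$ by two, and increases $|\Gamma|$ by at most two. Step~3 increases $a$ by two, preserves $\chi(X)$, and does not increase $|\Gamma|$. So $\kappa\leq k$ and $a\leq W+2$ throughout.

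Each of Steps~1--3 decreases the triple $(v,\#\{\text{hidden faces}\},a)$ lexicographically, so the algorithm terminates. Only Step~2 creates vertices. Propositions~\ref{prop:disc} and~\ref{prop:annulus} charge the increase to the decrease in $v$, which gives the size bound.

At Step~4 every face meets $\Gamma$, so there are at most $3a/2+|\Gamma|$ faces. Counting cells gives $\chi(X)=\sum_f\chi(f)-v-a$, and hence $v\leq a/2+\kappa$ at that moment.

Now order the vertices by the step at which they join the back. A triple line from the back at a given time to a later vertex passes through a node of $\Gamma$ at that time. The vertices added by any single step span a graph of cutwidth $O(W/\delta)$. So the total cutwidth is $O(W/\delta)$.
\end{proof}

\section{Tree splittings}\label{sec:tree}

It remains to cut $M$ into pieces to which Theorem~\ref{thm:peel} applies.

\subsection{From width to splittings}

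A \emph{cobordism} is a compact 3-manifold whose boundary components are divided into \emph{lower} and \emph{upper} ones. Its \emph{genus} is the sum, over its components, of the least genus of a Heegaard surface separating lower from upper.

\begin{definition}[Tree splitting]
A \emph{tree splitting of width $w$} cuts $M$ into cobordisms of genus at most $w$, called \emph{pieces}, indexed by the nodes of a rooted tree. Pieces meet only when they are adjacent in the tree, and then in a closed surface called an \emph{interface}. The lower boundary of a piece consists of the interfaces with its children. Pieces and interfaces may be disconnected or empty.
\end{definition}

Each piece and each interface has $b_1\leq2w$.

\begin{lemma}\label{lem:stable}
The genus of a piece does not increase if we compress an interface along a disc lying in one piece, or delete a sphere of an interface that bounds a ball lying in one piece.
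\end{lemma}

\begin{proof}
One piece gains a 2-handle or a 3-handle, which preserves its Heegaard surface. The other loses a ball or is cut along a disc. Heegaard genus does not increase under cutting along discs, by Haken's lemma~\cite[Lemma~1.1]{CG}.
\end{proof}

The next construction follows Husz\'ar, Spreer and Wagner~\cite{HSW}.

\begin{lemma}\label{lem:exists}
The manifold $M$ has a tree splitting of width $O(\tw(M)+1)$ on a binary tree, and one of width $O(\cw(M)+1)$ on a binary caterpillar.
\end{lemma}

\begin{proof}
Place the tetrahedra of a triangulation at the leaves of a rooted binary tree, so that at most $k$ triangles separate the set $A$ below any node from its complement. For a suitable triangulation we can take $k=4(\tw(M)+1)$, by~\cite{Bienstock}. Using a caterpillar, we can take $k=\cw(M)+4$.

In the dual handle decomposition, let $M_A$ be the union of the handles dual to simplices that lie only in tetrahedra of $A$. Its boundary is part of the shell of a union of at most $k$ triangles, so it has genus at most $3k$. If $A$ has children $A'$ and $A''$, then $M_A$ is obtained from $M_{A'}\sqcup M_{A''}$ by adding at most $k$ 1-handles, followed by 2- and 3-handles. Inserting collars gives a tree splitting of width $7k$.
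\end{proof}

\subsection{Sweepouts}

Fix a minimal triangulation $\T$. Let $Y\subset M$ be a connected cobordism with normal boundary that misses the vertex. A \emph{level} is a closed surface that cuts $Y$ into a lower and an upper cobordism, each of genus at most that of $Y$. A least-genus Heegaard surface is a level. By Lemma~\ref{lem:stable}, compressing a level or deleting a sphere that bounds a ball disjoint from the rest of it gives a level.

Call $Y$ \emph{saturated} if every component of every normal level is normally parallel to a component of $\partial Y$. Suppose also that $X(Y)$ is not a surface. Then a normal level cuts $Y$ into collars between parallel normal surfaces and one other component, its \emph{body}.

\begin{lemma}\label{lem:sweep}
If $Y$ is saturated and $X(Y)$ is not a surface, then either:
\begin{enumerate}[(a)]
\item some level is normal except for one octagon; or
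\item some normal level is still a level after tubing it around a segment of an edge that crosses its body.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{pattern} of a level transverse to $\T$ is its system of arcs in the triangles, ignoring circles. Its \emph{weight} is its number of points on the edges. A level with pattern $P$ compresses to the level $S(P)$ that spans the curves of $P$ by discs in each tetrahedron.

A \emph{bigon} is a disc bounded by an arc in a level and a segment of an edge, whose interior lies in one tetrahedron and misses the level. Pushing across a bigon is a \emph{move} from one pattern to another. It decreases the weight by two, and its result depends only on the segment. We regard moves as the edges of an undirected graph on patterns.

\emph{Isotopies.} If two levels are isotopic through surfaces transverse to the edges, then their patterns are joined through patterns of no greater weight. We prove this by induction on weight. The pattern changes only at a saddle between two arcs in a triangle. Two of the four endpoints lie on one side of the triangle. So a nearby parallel copy of the triangle contains a returning arc, both before and after the saddle. After compressing along circles, an outermost returning arc gives a bigon common to both levels. Push across it and apply the inductive hypothesis.

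\emph{Disjoint bigons.} If two bigons of a level are disjoint away from the edges, then the results of the two moves are joined through patterns of weight less than that of the level. Indeed, if their segments are disjoint, we can push across both. If they share one endpoint, the two results are isotopic as above.

Define the \emph{type} of a normal level to be the side, lower or upper, on which its body lies. Sweep out $Y$ using a Heegaard surface. By the statement on isotopies, this joins the patterns of copies of the lower and upper boundaries, and these have different types. Assuming that (a) and (b) fail, we show by induction on $n$ that normal patterns joined through weight at most $n$ have the same type. This is a contradiction.

Call a move \emph{plain} if it uses a bigon of $S(P)$. Every non-normal pattern has a plain move, so by induction every pattern of weight less than $n$ has a well-defined type. Let $P$ have weight $n$. We must show that all moves from $P$ give the same type, and that this is the type of $P$ if $P$ is normal.

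For a move that is not plain, compress its level away from the bigon. We obtain $S(P)$ with one thin tube parallel to the segment. If $P$ is normal, then as (b) fails, the segment lies in a collar. Further moves then erase the two parallel components, which preserves the type. If $P$ is not normal, the small bigon beside the tube is disjoint, away from the edges, from any given plain bigon. So we need only compare plain moves.

Two plain bigons can be made disjoint away from the edges unless they lie on opposite sides of one disc $E$ of $S(P)$ and their arcs cross in $E$. Suppose that two such bigons give different types. Then every plain bigon crosses one of them. Hence $P$ has no returning arcs, and all discs in other tetrahedra are normal. No disc is parallel to $E$, since $E$ has bigons on both sides. If $E$ met an edge of its tetrahedron three times, it would have bigons on opposite sides sharing only an endpoint, and all plain moves would give the same type. So $E$ is an octagon and every other disc is normal, which is (a).
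\end{proof}

\subsection{Pieces of small rank}

The \emph{rank} of a polyhedron is the least first Betti number of a core-free polyhedron obtained from it by puncturing faces.

\begin{lemma}\label{lem:rank}
The rank does not increase if we replace a compact connected subsurface of a face by discs spanning its boundary circles.
\end{lemma}

\begin{proof}
If the subsurface is closed, we are deleting a component. Otherwise, suppose that it has $j\geq1$ boundary circles, and move the punctures off it. The $j$ discs cannot all lie in cores, as the union of these cores would give a core of the old punctured polyhedron. Keep a disc that lies in no core, and puncture the others. The result is core-free. Its Euler characteristic has increased by at least $j-1$, and its number of components by at most $j-1$. So $b_1$ has not increased.
\end{proof}

We remove octagons as follows. Suppose that an octagon in the tetrahedron $abcd$ meets $ab$ and $cd$ twice. Replace this tetrahedron by a \emph{block} of three layered tetrahedra, with new edges $(ab)'$ and $(cd)'$. The three tetrahedra have opposite edges $\{ab,(cd)'\}$, $\{(cd)',(ab)'\}$ and $\{(ab)',cd\}$. The octagon becomes a quadrilateral and four triangles, and each normal triangle becomes three triangles.

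\begin{proposition}\label{prop:pieces}
Suppose that $M$ has a tree splitting of width $w\geq1$. After adding a leaf, subdividing edges and extending the root to a path, there is a tree splitting of width $w$ with the following properties.
\begin{enumerate}[(i)]
\item The new leaf is a ball about the vertex of $\T$.
\item Each interface is normal except for at most $w$ octagons, and no tetrahedron contains two octagons.
\item Once the octagons are replaced using blocks, the dual polyhedron of every piece other than that ball has rank $O(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalise the interfaces, which Lemma~\ref{lem:stable} allows, and cut out a small ball about the vertex. If a component of another piece is not saturated, split that piece along a normal level witnessing this, together with copies of the lower boundaries of its other components. By Kneser--Haken finiteness, this process stops.

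Now split each piece other than the ball once more. Use a level as in Lemma~\ref{lem:sweep}(a) in each component that has one, and a copy of the lower boundary in the others. Since every normal sphere is a vertex link, components of genus zero are collars. So at most $w$ components of a piece are not collars. This gives (ii).

For (iii), consider a saturated component $Y$. Puncturing a closed surface contained in a polyhedron does not change $b_1$. So it suffices to leave only disjoint closed surfaces as cores, using $O(1)$ punctures when $X(Y)$ is not a surface.

Suppose first that only Lemma~\ref{lem:sweep}(b) holds. Puncture the face of $X(Y)$ dual to the segment, which tubes the level, and trim. What remains is the union $Z$ of all cores. Trimming only compresses the tubed level and deletes spheres, so each component of the shell of $Z$ belongs to a normal level or is parallel to $\partial Y$. By saturation, all of them are parallel to components of $\partial Y$. Since $Z$ has a smaller singular graph than $X(Y)$, its neighbourhood contains no body. It therefore consists of collars, and $Z$ is a union of disjoint closed surfaces.

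In case (a), consider either side of the level. Define its dual polyhedron in $\T$ as usual, except next to the octagon. There, use two discs parallel to the normal triangles, joined by a wall with a free edge. Trimming again turns the level into a normal level, so the same argument shows that the cores are disjoint closed surfaces. Now pass to the block, and puncture the $O(1)$ faces that meet the parts of the block adjacent to the octagon. Every remaining core is one of the cores just considered.
\end{proof}

\section{Triangulation complexity}\label{sec:complexity}

\subsection{Size and width}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\Delta(M)$, and let $\delta$ be a small constant multiple of $\eps$. Take either splitting from Lemma~\ref{lem:exists}, of width $w\geq1$, and apply Proposition~\ref{prop:pieces}. The tree has maximum degree at most four. After inserting blocks, we have at most $3n$ tetrahedra. Place the dual spine as in Lemma~\ref{lem:normaltight}, with the centre of each new edge between the triangles at its two ends. Apply Proposition~\ref{prop:slide} to the union of all the interfaces.

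\emph{Choosing the cuts.} Weight each node of the tree by the number of vertices of the spine in its piece. Mark at most $3n\delta/w$ nodes so that each remaining subtree has weight at most $w/\delta$. Also mark their lowest common ancestors. This at most doubles the number of marks, and each remaining subtree is then adjacent to at most two marked nodes.

Let $F$ be the union of the interfaces at the marked nodes. There are $O(\delta n/w)$ of these. They divide $M$ into \emph{parts}, arranged along a contracted tree of maximum degree at most four. Any block whose octagon is not in $F$ meets $F$ only in triangles. We restore its original tetrahedron, which does not change the graph cut out on $F$ by the spine. There are now $n+O(\delta n)$ vertices.

\emph{Splicing.} Splice along $\hat F$. By Lemmas~\ref{lem:theta} and~\ref{lem:valid}(a), we obtain a spine with $O(w)$ new vertices for each interface, and hence $O(\delta n)$ in total. Assign each seam to one of its two parts. Then $O(w)$ triple lines join adjacent parts, and none join non-adjacent parts. Each unmarked part has $O(w/\delta)$ vertices.

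\emph{Forming fronts.} In a marked part, let $X$ be the polyhedron beyond the middles of the fences. Its boundary is a union of graphs $\theta_\pm$, with $O(w)$ arcs. It collapses onto the cut polyhedron with its caps compressed to discs, and all its cores lie there. By Remark~\ref{rem:cut}, Proposition~\ref{prop:pieces} and Lemma~\ref{lem:rank}, some set of punctures turns $X$ into a core-free polyhedron $X^\circ$ with $b_1(X^\circ)=O(w)$. (The ball about the vertex contains none of the original vertices of the spine, so it needs no treatment.)

View these punctures as the edges of a graph on the chambers, and carry out those in a spanning forest. This leaves a spine. Each chamber meets the shell of $X$ in a connected surface, so each of the remaining punctures adds a handle to the shell. The shell of $X^\circ$ has genus at most $b_1(X^\circ)$, so $O(w)$ punctures remain. Leave their discs in the spine, but assign them to the back. After trimming, we have a front with $a+\kappa=O(w)$.

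\emph{Peeling.} Apply Theorem~\ref{thm:peel} to each of these fronts in turn. The final spine has at most $(1+O(\delta))n\leq(1+\eps)n$ vertices, and the vertices in each part span a graph of cutwidth $O(\delta^{-10}w)$.

Take the corresponding path decomposition of each part, and add to every bag the $O(w)$ ends of the triple lines leaving that part. Joining these along the tree shows that the singular graph has treewidth $O(\delta^{-10}w)$. If we began with a caterpillar, the contracted tree has bounded pathwidth and degree, and hence bounded cutwidth. Concatenating the orderings of the parts then gives cutwidth $O(\delta^{-10}w)$. Lemma~\ref{lem:special} completes the proof.
\end{proof}

For graphs of maximum degree four, pathwidth and cutwidth agree up to a constant factor. So Theorem~\ref{thm:main} also holds for pathwidth. Husz\'ar~\cite{Huszar} proved that the pathwidth of a closed orientable hyperbolic 3-manifold is at most a constant times its volume, which gives the following.

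\begin{corollary}
Every closed orientable hyperbolic $3$-manifold $M$ has a one-vertex triangulation with at most $(1+\eps)\Delta(M)$ tetrahedra and cutwidth $O(\eps^{-10}\operatorname{vol}(M))$.
\end{corollary}

\subsection{Minimal triangulations}

Theorem~\ref{thm:main} shows that, to determine $\Delta$ asymptotically on a family of bounded Heegaard genus, it is enough to study triangulations of bounded cutwidth and then let the bound grow. It does not settle the case $\eps=0$. We do not know whether some \emph{minimal} triangulation of $M$ always has width bounded in terms of the Heegaard genus, since each of our cuts may add vertices. We have also not tried to optimise the exponent~$10$.

Finally, our construction begins with a minimal triangulation, so it does not give an efficient way to approximate $\Delta(M)$. It would be interesting to know whether, for fixed $g$ and $\eps$, the triangulation in Corollary~\ref{cor:genus} can be found in polynomial time from a Heegaard diagram.

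\end{document}
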